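\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Symplectic caps and contact Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kodaira dimension of a contact 3-manifold records whether it has a uniruled or a Calabi--Yau symplectic cap. We answer two questions of Li and Mak about this invariant, both in the negative: a non-fillable contact 3-manifold need not be uniruled, and a fillable one of Kodaira dimension $0$ need not split any closed symplectic 4-manifold of Kodaira dimension at most $0$. We also prove that a contact 3-manifold is uniruled if and only if it has a Stein cobordism to a prequantization bundle of degree $n>2g-2$ over a surface of genus $g$, and that every uniruled cap is an adjunction cap, but not conversely. The main tool is a version of Donaldson's construction for manifolds with concave boundary, which produces a closed symplectic hypersurface whose complement is a Weinstein cobordism.
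\end{abstract}

\maketitle

\section{Introduction}
Most classification results for symplectic fillings begin with the choice of a cap. A filling and a cap glue to a closed symplectic 4-manifold, and a well-chosen cap forces this manifold to be rational or ruled, or at least to have Kodaira dimension $0$. Li, Mak and Yasui \cite{LMY} isolated the relevant properties. A cap $(P,\omega)$ with Liouville form $\alpha$ on its boundary is \emph{uniruled} if $c_1(P)\cdot[(\omega,\alpha)]>0$, and \emph{Calabi--Yau} if $c_1(P)$ is torsion. A uniruled cap bounds the Betti numbers of all minimal strong fillings, and a Calabi--Yau cap bounds those of all exact fillings. Planar contact manifolds, and in particular overtwisted ones, have uniruled caps.

Li and Mak \cite{LM} used these notions to define the \emph{Kodaira dimension} of a contact 3-manifold. They set $\Kod(Y,\xi)=-\infty$ if there is a uniruled cap (we then call $(Y,\xi)$ uniruled), $\Kod(Y,\xi)=0$ if there is a Calabi--Yau cap but no uniruled cap, and $\Kod(Y,\xi)=1$ otherwise. They asked two questions \cite[Section 2.2]{LM}, where $\kappa^s$ denotes the Kodaira dimension of a closed symplectic 4-manifold.
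\begin{enumerate}
\item If $(Y,\xi)$ is not fillable, is $\Kod(Y,\xi)=-\infty$?
\item If $(Y,\xi)$ is fillable, is it a separating contact type hypersurface in some closed $(X,\omega)$ with $\kappa^s(X,\omega)\leq\Kod(Y,\xi)$?
\end{enumerate}
As they observed, the first question has a positive answer for manifolds with planar torsion, by work of Wendl \cite{We}, and the second has a positive answer for uniruled manifolds. We show that both answers are negative in general.

\begin{theorem}\label{thm:nonfillable}
There are tight contact 3-manifolds of Kodaira dimension $0$, and of Kodaira dimension $1$, that have no weak symplectic filling.
\end{theorem}

\begin{theorem}\label{thm:brieskorn}
The Brieskorn sphere $-\Sigma(2,3,17)$ carries a strongly fillable contact structure of Kodaira dimension $0$ with the following property. Every closed symplectic 4-manifold that contains it as a separating contact type hypersurface has $\kappa^s\geq1$.
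\end{theorem}

The contact structure in Theorem~\ref{thm:brieskorn} is one of Ghiggini's examples \cite{Gh05}. The new ingredient is a Calabi--Yau cap for it that is too large to fit in any closed Calabi--Yau 4-manifold.

The obstructions to uniruled caps in \cite{LMY,LM} come from gluing the cap to a filling, so they are not available for Theorem~\ref{thm:nonfillable}. We use instead a description of the uniruled class in terms of Stein cobordisms. For $n\geq1$, let $Y_{g,n}$ be the circle bundle of Euler number $-n$ over a closed surface of genus $g$, with its prequantization contact structure.

\begin{theorem}\label{thm:characterization}
A contact 3-manifold $(Y,\xi)$ is uniruled if and only if there is a Stein cobordism from $(Y,\xi)$ to some $Y_{g,n}$ with $n>2g-2$. Similarly, $\Kod(Y,\xi)\leq0$ if and only if there is such a cobordism with $n\geq2g-2$.
\end{theorem}

This gives an obstruction that makes no reference to fillings.

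\begin{theorem}\label{thm:floer}
If $(Y,\xi)$ is uniruled, then its contact invariant $c^+(\xi)\in HF^+(-Y)$ lies in the image of $U^d$ for every $d\geq 1$.
\end{theorem}

For planar contact structures, this property was proved by Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. Beke and Plamenevskaya \cite{BP} proved it for planar multilink open books. Our deduction of Theorem~\ref{thm:floer} from Theorem~\ref{thm:characterization} uses their method of passing by a Stein cobordism to a manifold with $HF_{red}=0$.

A third class of caps was introduced in \cite{LMY}. An \emph{adjunction cap} is one that contains a smooth surface violating the adjunction inequality. It is suggested in \cite[Section 1.2]{LMY} and in \cite[Section 1]{LM} that uniruled caps and adjunction caps may be the same. Exactly one of the two implications holds.

\begin{theorem}\label{thm:adjunction}
Every uniruled cap is an adjunction cap. There is an adjunction cap that is not uniruled, and does not become uniruled under any symplectic deformation.
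\end{theorem}

The boundary in our example is overtwisted, so it has other caps which are uniruled. We do not decide whether a contact manifold with an adjunction cap always has some uniruled cap.

Apart from Theorem~\ref{thm:brieskorn}, these results depend on a structure theorem for caps that is valid in all dimensions.

\begin{theorem}\label{thm:cap}
Let $(P,\omega)$ be a compact connected symplectic manifold of dimension $2m\geq4$ with nonempty concave boundary, and let $\alpha$ be a Liouville form on $\partial P$ such that $[(\omega,\alpha)]\in H^2(P,\partial P;\R)$ is integral. For every large $k$, there is a closed connected symplectic hypersurface $D\subset\operatorname{int}P$, Lefschetz dual to $k[(\omega,\alpha)]$, such that the complement of a tubular neighborhood of $D$ is a Weinstein cobordism from $(\partial P,\ker\alpha)$ to the prequantization bundle of $(D,k\omega|_D)$.
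\end{theorem}

For closed manifolds, the hypersurface was constructed by Donaldson \cite{Do96} and the Weinstein structure by Giroux \cite{Gi17}. Auroux, Gayet and Mohsen \cite{AGM} showed that the hypersurface can be kept away from an isotropic submanifold, and Mark and Tosun \cite[Theorem 1.12]{MT} did the same for the core of a Weinstein subdomain. Li and Mak \cite{LM} showed that every contact 3-manifold has \emph{some} cap containing a closed Donaldson hypersurface. Our applications need an arbitrary cap, whose boundary may have no filling. The Weinstein structure on the complement is what yields the Stein cobordisms of Theorem~\ref{thm:characterization}.

Section~\ref{sec:caps} reviews caps and Kodaira dimension. Theorem~\ref{thm:cap} is proved in Section~\ref{sec:donaldson}. In Section~\ref{sec:cobordisms} we derive Theorems~\ref{thm:characterization}, \ref{thm:floer} and~\ref{thm:adjunction}. The examples for Theorems~\ref{thm:nonfillable} and~\ref{thm:brieskorn} are given in Sections~\ref{sec:nonfillable} and~\ref{sec:cy}.

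\section{Caps and Kodaira dimension}\label{sec:caps}

In this section we fix the terminology and state the known results on caps that we need. Contact 3-manifolds are closed, connected and cooriented.

A \emph{cap} of $(Y,\xi)$ is a compact connected symplectic manifold $(P,\omega)$ with $\partial P=-Y$ and an inward pointing Liouville field near $\partial P$, whose dual 1-form restricts to a contact form $\alpha$ for $\xi$. The pair $(\omega,\alpha)$ defines a relative de Rham class $[(\omega,\alpha)]\in H^2(P,\partial P;\R)$. A \emph{filling} is a strong symplectic filling unless we say otherwise.

\begin{definition}[\cite{LMY}]
A 4-dimensional cap $P$ is an \emph{adjunction cap} if it contains a smoothly embedded closed connected oriented surface $S$ of genus $g$ with $S\cdot S\geq\max(2g-1,0)$. When $S\cdot S=0$, one also requires that $[S]$ does not come from $H_2(\partial P;\Q)$.
\end{definition}

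The manifold $Y_{g,n}$ is the concave boundary of a symplectic disk bundle of degree $n$. The first Chern class of this cap evaluates to $n-(2g-2)$ on the zero section. Hence
\begin{equation}\label{eq:bundles}
\Kod(Y_{g,n})=-\infty\ \text{ if } n>2g-2,\qquad \Kod(Y_{g,n})\leq0\ \text{ if } n=2g-2.
\end{equation}

\begin{prop}[{\cite[Section 2.2]{LM}}]\label{prop:monotone}
If there is an exact symplectic cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$, then $\Kod(Y_-,\xi_-)\leq\Kod(Y_+,\xi_+)$.
\end{prop}

A closed symplectic 4-manifold has $\kappa^s=-\infty$ if it is rational or ruled, and then $b_2^+=1$. It has $\kappa^s=0$ if it is a blowup of a manifold with torsion canonical class. In all other cases $\kappa^s\geq1$. The value of $\kappa^s$ does not change under blowups.

\begin{prop}[\cite{LMY}]\label{prop:LMY}
Let $X=W\cup P$ be obtained by gluing a filling $W$ to a cap $(P,\omega,\alpha)$.
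\begin{enumerate}
\item If the cap is uniruled, then $\kappa^s(X)=-\infty$.
\item If $W$ is minimal and $[(\omega,\alpha)]$ is rational, then $[(\omega,\alpha)]$, extended by zero to $X$, is positive on every symplectic exceptional class of $X$.
\end{enumerate}
\end{prop}

The second statement is \cite[Corollary 2.12]{LMY}. We will also need the following bound.

\begin{theorem}[\cite{Ba,Li}]\label{thm:BauerLi}
A closed symplectic 4-manifold with torsion canonical class has $b_2^+\leq3$.
\end{theorem}

\begin{remark}\label{rmk:rational}
Every class in $H^2(P,\partial P;\R)$ is represented by a closed form supported in the interior of $P$. By adding a small form of this kind to $\omega$, we can make $[(\omega,\alpha)]$ rational, and by rescaling we can then make it integral. These changes preserve the contact boundary and $c_1(P)$. A uniruled cap stays uniruled and a Calabi--Yau cap stays Calabi--Yau.
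\end{remark}

Following \cite{CE}, a \emph{Weinstein cobordism} is an exact symplectic cobordism with Liouville field $Z$ and a Morse function $\phi$, having the two ends as regular level sets, such that $d\phi(Z)\geq\delta(|Z|^2+|d\phi|^2)$ for some $\delta>0$. Weinstein cobordisms can be deformed to Stein cobordisms \cite{CE}, and we use the two terms interchangeably.

\section{Donaldson hypersurfaces in caps}\label{sec:donaldson}

In this section we prove Theorem~\ref{thm:cap}. The zero set of an approximately holomorphic section on $P$ usually runs into the boundary. We prevent this by subtracting a holomorphic section defined on a collar, which grows exponentially toward $\partial P$.

Write $Y=\partial P$ and $\xi=\ker\alpha$. The Liouville flow identifies a collar of the boundary with $N=[-2\tau,2\tau]\times Y$, so that $\partial P=\{t=-2\tau\}$ and the Liouville form is $\lambda=e^t\beta$, where $\beta=e^{2\tau}\alpha$. Choose an $\omega$-compatible almost complex structure $J$ on $P$ which, on $N$, preserves $\xi$ and sends $\partial_t$ to the Reeb field of $\beta$. Norms are taken in the metric $\omega(\cdot,J\cdot)$. We put $d^cf=-df\circ J$, so that $df+i\,d^cf$ has type $(1,0)$ for every real function $f$. With $r=e^t$, we have $\lambda=d^cr$.

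There is a Hermitian line bundle $L\to P$ with a connection of curvature $-2\pi i\omega$ and a unitary trivialization over $N$ in which $\nabla=d-2\pi i\lambda$. To see this, extend $\lambda$ to a 1-form $\tilde\lambda$ on $P$. The form $\omega-d\tilde\lambda$ vanishes on $N$ and represents the integral class $[(\omega,\alpha)]$. So $-2\pi i(\omega-d\tilde\lambda)$ is the curvature of a unitary connection that is trivial over $N$, and we add $-2\pi i\tilde\lambda$ to this connection. The relative Chern class of $L$ is an integral lift of $[(\omega,\alpha)]$.

Below, $C$ and $c$ denote positive constants independent of $k$, which may change from line to line, and $k$ is always large.

\begin{prop}[Donaldson \cite{Do96}, Auroux \cite{Au}, Mohsen \cite{Mo}]\label{prop:sections}
There is $\eta_0>0$, and for each large $k$ a section $s$ of $L^k$, with the following properties.
\begin{enumerate}
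\item $|s|\leq C$, $|\nabla s|\leq C\sqrt k$, $|\nabla^2s|\leq Ck$, $|\dbar s|\leq C$ and $|\nabla\dbar s|\leq C\sqrt k$.
\item At points of $P\setminus\{t<0\}$ where $|s|\leq\eta_0$, we have $|\nabla s|\geq\eta_0\sqrt k$.
\item At points of $\{t=0\}$ where $|s|\leq\eta_0$, we have $\big|\nabla s|_\xi\big|\geq\eta_0\sqrt k$.
\end{enumerate}
\end{prop}

Properties (1) and (3) are given by Mohsen's theorem on transversality along the Levi distribution of a real hypersurface \cite[Section 2.2]{Mo}, since $\xi$ is the Levi distribution of $\{t=0\}$. The Donaldson--Auroux theorem (see \cite[Section 1]{Mo} for a convenient statement) then achieves (2) by a perturbation that satisfies (1) with an arbitrarily small constant, so (3) survives. Both theorems proceed by adding sections concentrated near points of the compact set where transversality is wanted, so the boundary of $P$ plays no role.

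By the bounds on $\nabla s$ and $\nabla^2s$, we may decrease $\eta_0$ and find $c_0>0$ so that (3) holds on the whole slab $\{|t|\leq c_0/\sqrt k\}$.

In the trivialization over $N$, consider the positive section
\[
\sigma=e^{-2\pi k(r-1)},\qquad \nabla\sigma=-2\pi k\,\sigma\,(dr+i\,d^cr).
\]
It satisfies
\begin{equation}\label{eq:sigma}
\dbar\sigma=0,\qquad \nabla\sigma|_\xi=0,\qquad ck\sigma\leq|\nabla\sigma|\leq Ck\sigma .
\end{equation}
Fix two cutoff functions of $t$. The function $\chi_-$ vanishes near $\partial P$ and equals $1$ outside $\{t<-\tau\}$. The function $\chi_+$ equals $1$ on $\{t\leq\tau\}$ and is supported in $\{t<2\tau\}$. Define a section of $L^k$ over $P$ by
\[
F=\chi_-s-\chi_+\sigma .
\]

\begin{lemma}\label{lem:estimates}
We have $|\dbar F|\leq C$ and $|\nabla\dbar F|\leq C\sqrt k$ on $P$. Moreover, for $\eta=\eta_0/4$, we have $|\nabla F|\geq\eta\sqrt k$ on the closed set
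\[
G=\{|F|\leq\eta\}\cup\{x\in N:\sigma(x)\geq k^{-3/8}\}.
\]
\end{lemma}

\begin{proof}
Since $\dbar\sigma=0$, we have $\dbar F=\chi_-\dbar s+s\,\dbar\chi_--\sigma\,\dbar\chi_+$. On the support of $d\chi_+$, both $\sigma$ and $\nabla\sigma$ are exponentially small in $k$. This gives the first two bounds.

Where $\sigma\geq k^{-3/8}$, we have $\chi_+=1$, and \eqref{eq:sigma} gives $|\nabla F|\geq ck^{5/8}-C\sqrt k\geq\eta\sqrt k$.

Now take any other point of $G$. At this point $|F|\leq\eta$, and either the point is outside $N$ or $\sigma<k^{-3/8}$, which forces $t>0$. Hence $\chi_-=1$ nearby and $|s|\leq\eta+k^{-3/8}\leq\eta_0$. If the point lies in the slab $\{|t|\leq c_0/\sqrt k\}$, then $\nabla F|_\xi=\nabla s|_\xi$ by \eqref{eq:sigma}, and (3) applies. Otherwise $|\nabla(\chi_+\sigma)|\leq Cke^{-2\pi c_0\sqrt k}\leq1$, and (2) gives $|\nabla F|\geq\eta_0\sqrt k-1$.
\end{proof}

Let $D=F^{-1}(0)$. By the lemma, $|\dbar F|<|\partial F|$ along $D$, so $F$ vanishes transversely and $D$ is a symplectic hypersurface \cite{Do96}. Near $\partial P$ we have $F=-\sigma$, which is nowhere zero and homotopic to the trivializing section. Therefore $D$ is closed, lies in the interior, and is Lefschetz dual to $k[(\omega,\alpha)]$.

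We turn to the complement. On $P\setminus D$, define a function $\phi$ and real 1-forms $\theta$ and $\gamma$ by
\begin{equation}\label{eq:theta}
\phi=-\frac{1}{2\pi k}\log|F|,\qquad \frac{\nabla F}{F}=-2\pi k\,(d\phi+i\theta),\qquad \gamma=\theta-d^c\phi .
\end{equation}
The curvature of $L^k$ is $-2\pi ik\omega$, so $d\theta=\omega$. Near $\partial P$ we have $\theta=\lambda$ and $\phi=r-1$. The function $\phi$ takes its minimum along $\partial P$ and tends to $+\infty$ at $D$. The $(0,1)$-part of \eqref{eq:theta} reads $\dbar F/F=-2\pi ik\,\gamma^{0,1}$, that is, $\gamma=-\frac1{\pi k}\im(\dbar F/F)$. By Lemma~\ref{lem:estimates},
\begin{equation}\label{eq:gamma}
|\gamma|\leq\frac{C}{k|F|},\qquad |d\gamma|\leq\frac Ck\left(\frac{\sqrt k}{|F|}+\frac{|\nabla F|}{|F|^2}\right).
\end{equation}
Also, \eqref{eq:theta} gives $|\nabla F|/(2\pi k|F|)\leq2|d\phi|+|\gamma|$. Combining this with the lower bound for $\nabla F$, we obtain
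\begin{equation}\label{eq:good}
d\phi\neq0\quad\text{and}\quad|\gamma|\leq Ck^{-1/2}|d\phi|\qquad\text{on } G\setminus D.
\end{equation}
Outside $G$, the error $\gamma$ need not be small compared with $d\phi$. The next lemma allows us to remove it there.

\begin{lemma}\label{lem:cutoff}
There is a smooth function $\rho:P\to[0,1]$, with compact support in $\operatorname{int}P\setminus D$, such that $\rho=1$ on $P\setminus G$ and $|d(\rho\gamma)|\leq C/\log k$.
\end{lemma}

\begin{proof}
Fix smooth functions $a,b:\R\to[0,1]$ such that $a=0$ on $(-\infty,\eta/2]$, $a=1$ on $[\eta,\infty)$, $b=0$ on $(-\infty,1/4]$, and $b=1$ on $[3/8,\infty)$. Put
\[
\rho=a(|F|)\cdot b\left(\frac{2\pi k(r-1)}{\log k}\right),
\]
where the second factor is extended by $1$ outside $N$. The argument of $b$ equals $-\log\sigma/\log k$. So $\rho=1$ outside $G$, and on the support of $\rho$ we have $|F|\geq\eta/2$ and, in $N$, $\sigma\leq k^{-1/4}$.

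It follows that $|\nabla F|\leq Ck^{3/4}$ on the support of $\rho$. There \eqref{eq:gamma} gives $|\gamma|\leq C/k$ and $|d\gamma|\leq Ck^{-1/4}$, while $|d\rho|\leq Ck^{3/4}+Ck/\log k$. The bound for $d(\rho\gamma)=d\rho\wedge\gamma+\rho\,d\gamma$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Set
\[
\theta_1=\theta-\rho\gamma=d^c\phi+(1-\rho)\gamma,\qquad\omega_1=d\theta_1 .
\]
By Lemma~\ref{lem:cutoff}, $|\omega_1-\omega|\leq C/\log k$, so $\omega_1$ is symplectic and tames $J$. Let $Z$ be the Liouville field of $\theta_1$. Since $1-\rho$ vanishes outside $G$, \eqref{eq:good} gives $|(1-\rho)\gamma|\leq Ck^{-1/2}|d\phi|$ on all of $P\setminus D$. Hence $|Z|=(1+o(1))|d\phi|$ uniformly as $k\to\infty$, and
\[
d\phi(Z)=d^c\phi(JZ)=\omega_1(Z,JZ)-(1-\rho)\gamma(JZ)=(1+o(1))|Z|^2 .
\]
For large $k$ we conclude that
\begin{equation}\label{eq:lyapunov}
d\phi(Z)\geq\tfrac13\left(|Z|^2+|d\phi|^2\right).
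\end{equation}

Fix such a $k$. By \eqref{eq:good}, the critical points of $\phi$ form a compact subset of the open set $P\setminus G$, on which $\theta_1=d^c\phi$. Choose a $C^2$-small function $\psi$ supported in $P\setminus G$ such that $\phi+\psi$ is Morse. Replace $\phi$ by $\phi+\psi$ and $\theta_1$ by $\theta_1+d^c\psi$. The identity $\theta_1=d^c\phi$ still holds on $P\setminus G$, and $\omega_1$ is still close to $\omega$, so the proof of \eqref{eq:lyapunov} is unchanged.

The form $\theta_1-\theta$ has compact support in $\operatorname{int}P\setminus D$, and all convex combinations of $\omega$ and $\omega_1$ tame $J$. By Moser's argument, a compactly supported diffeomorphism of $\operatorname{int}P\setminus D$ pulls $\omega_1$ back to $\omega$. For small $\epsilon>0$, the pullback of $(\theta_1,\phi)$ makes $(\{|F|\geq\epsilon\},\omega)$ a Weinstein cobordism. Its Liouville form is $\theta$ near both ends, so its negative end is $(Y,\xi)$.

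To identify the positive end, pass to the real oriented blowup of $P$ along $D$. The map $\nabla F$ identifies the new boundary component with the unit circle bundle of $L^k|_D$, and $|F|$ is a defining function for this boundary. The section $F/|F|$ extends smoothly to the blowup, and so does $\theta$. On the new boundary, $F/|F|$ is the tautological section, so $\theta$ restricts to a constant multiple of the connection form. By Gray's theorem, $\{|F|=\epsilon\}$ is contactomorphic to the prequantization bundle of $(D,k\omega|_D)$.

Finally, the critical points of a Weinstein structure have index at most $m$. In particular $\phi$ has no maximum, so $D$ is nonempty. The cobordism is connected, and it is built from its positive end by handles of index at least $m\geq2$. Thus the positive end is connected, and so is $D$.
\end{proof}

\begin{remark}
Near $\{t=0\}$, the equation of $D$ says that $s$ is real and positive and that $t$ is a function of $|s|$. So $D$ is, roughly, the zero set of $s$ closed up by the hypersurface $\{\arg s=0\}\subset Y$. This hypersurface plays the role of a page in the Giroux--Mohsen construction of open books \cite{Gi02}.
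\end{remark}

\section{Stein cobordisms to circle bundles}\label{sec:cobordisms}

We now return to dimension 4. Let $P$ be a cap, made integral as in Remark~\ref{rmk:rational}, and let $D$ be given by Theorem~\ref{thm:cap}. If $D$ has genus $g$ and $n=D\cdot D$, then $n=k\int_D\omega>0$ and the positive end of the cobordism is $Y_{g,n}$. The adjunction formula gives
\begin{equation}\label{eq:adjunction}
n-(2g-2)=c_1(P)\cdot[D]=k\;c_1(P)\cdot[(\omega,\alpha)].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
By \eqref{eq:adjunction}, a uniruled cap yields a Stein cobordism to $Y_{g,n}$ with $n>2g-2$, and a Calabi--Yau cap yields one with $n=2g-2$. The converse implications follow from \eqref{eq:bundles} and Proposition~\ref{prop:monotone}.
\end{proof}

\begin{example}\label{ex:adjunction}
Let $\Lambda\subset(S^3,\xi_{std})$ be a Legendrian unknot with $tb=-3$ and $rot=0$, and let $(Y,\xi)$ be the contact $(+1)$-surgery on $\Lambda$. This surgery is cancelled by a Legendrian surgery \cite{DG}. We get a Weinstein cobordism $V$ from $(Y,\xi)$ to $(S^3,\xi_{std})$ with a single 2-handle, whose cocore is a Lagrangian disk with boundary $\Lambda$.

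Smoothly, $V$ is the trace of $(-2)$-surgery on the unknot with reversed orientation. So the cocore and a spanning disk of $\Lambda$ form a sphere $S$ with $S\cdot S=2$, which generates $H_2(V)$. The complex determinant of $TV$ is trivialized over the cocore by its Lagrangian tangent planes, and over $S^3$ by a trivialization of $\xi_{std}$. The two trivializations differ along $\Lambda$ by $rot(\Lambda)=0$. Therefore $c_1(V)\cdot[S]=0$.

After rescaling, glue $V$ to the complement of a Darboux ball in a K3 surface. The result is a cap of $(Y,\xi)$ with $c_1=0$ that contains $S$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:adjunction}]
If $P$ is uniruled, then the surface $D$ has $D\cdot D\geq\max(2g-1,1)$ by \eqref{eq:adjunction}. The perturbation in Remark~\ref{rmk:rational} does not change the smooth manifold, so $P$ is an adjunction cap. The cap of Example~\ref{ex:adjunction} is an adjunction cap because of the sphere $S$. It has $c_1=0$, and this is preserved by deformations, so no deformation of it is uniruled.
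\end{proof}

From now on, Heegaard Floer homology has coefficients in $\mathbb F=\Z/2$. We call an element of $HF^+$ \emph{divisible} if it lies in the image of $U^d$ for every $d$.

\begin{lemma}[{\cite[Section 5]{OSint}}]\label{lem:bundle}
If $n\geq\max(2g-1,1)$, then $U$ is surjective on $HF^+(-Y_{g,n})$.
\end{lemma}

\begin{proof}
We recall the reason. The manifold $-Y_{g,n}$ is $n$-surgery on the genus $g$ Borromean knot in $\#^{2g}S^1\times S^2$, and the knot complex $CFK^\infty$ of this knot has zero differential \cite[Section 9]{OSknot}. For $n\geq2g-1$, the surgery formula identifies $HF^+(-Y_{g,n})$ with a direct sum of homologies of quotient complexes of $CFK^\infty$. Since the differential vanishes, these are quotients of $CFK^\infty$ itself, on which $U$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floer}]
Take a Stein cobordism from $(Y,\xi)$ to $Y_{g,n}$ with $n>2g-2$, and order its handles by index. This presents $Y_{g,n}$ as a Legendrian surgery on
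\[
(Y',\xi')=(Y,\xi)\,\#\,\big(\#^l(S^1\times S^2,\xi_{std})\big)
\]
for some $l\geq0$. The surgery induces a $U$-equivariant map $HF^+(-Y_{g,n})\to HF^+(-Y')$ taking contact invariant to contact invariant \cite{OScont,Gh06}. By Lemma~\ref{lem:bundle}, $c^+(\xi')$ is divisible. The connected sum formula identifies $HF^+(-Y')$ with $HF^+(-Y)\otimes\mathbb F^{2^l}$, with $U$ acting on the first factor, and $c^+(\xi')=c^+(\xi)\otimes v$ for some $v\neq0$. So $c^+(\xi)$ is divisible.
\end{proof}

\begin{remark}
Suppose that the link of a normal surface singularity is a rational homology sphere. By \cite[Theorem 1.2]{BoP}, the invariant of its canonical contact structure is in the image of $U$ only if the singularity is rational. So if such a link is uniruled, the singularity is rational. The same deduction is made in \cite{BP} for links with planar multilink open books.
\end{remark}

\section{Non-fillable contact manifolds}\label{sec:nonfillable}

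Let $(Y_1,\xi_1)$ be the contact $(+1)$-surgery on a Legendrian right-handed trefoil with $tb=1$. The manifold $Y_1=S^3_2(T_{2,3})$ is an L-space. Lisca and Stipsicz \cite{LS} showed that $\hat c(\xi_1)\neq0$ and that no contact structure on $Y_1$ is weakly fillable. A connected sum with $(Y_1,\xi_1)$ therefore destroys fillability, while it keeps the Floer-theoretic information.

\begin{lemma}\label{lem:sum}
For a contact 3-manifold $(Y_2,\xi_2)$, let $(Y,\xi)=(Y_1,\xi_1)\#(Y_2,\xi_2)$.
\begin{enumerate}
\item $(Y,\xi)$ is not weakly fillable.
\item $\Kod(Y,\xi)\leq\Kod(Y_2,\xi_2)$.
\item If $c^+(\xi_2)$ is not divisible, then $(Y,\xi)$ is tight and $\Kod(Y,\xi)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By a theorem of Eliashberg \cite{El90} (see also \cite{GNW}), a weak filling of a contact connected sum is obtained by attaching a 1-handle to a weak filling of the disjoint union of the summands. Capping off $Y_2$ as in \cite{El04} would then give a weak filling of $(Y_1,\xi_1)$.

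(2) Cancelling the contact $(+1)$-surgery gives a Stein cobordism from $(Y,\xi)$ to $(Y_2,\xi_2)$. Apply Proposition~\ref{prop:monotone}.

(3) Let $\mathfrak t_j$ be the spin$^c$ structure of $\xi_j$. Since $Y_1$ is an L-space, $CF^-(-Y_1,\mathfrak t_1)$ is homotopy equivalent to $\mathbb F[U]$, and $\hat c(\xi_1)$ is the generator of $\widehat{HF}(-Y_1,\mathfrak t_1)$. The K\"unneth formula gives a homotopy equivalence of complexes of $\mathbb F[U]$-modules
\[
CF^-(-Y,\mathfrak t_1\#\mathfrak t_2)\simeq CF^-(-Y_2,\mathfrak t_2).
\]
On $\widehat{HF}$ it takes $\hat c(\xi)=\hat c(\xi_1)\otimes\hat c(\xi_2)$ to $\hat c(\xi_2)$. The class $c^+$ is the image of $\hat c$, so the induced $U$-equivariant isomorphism on $HF^+$ takes $c^+(\xi)$ to $c^+(\xi_2)$. Thus $c^+(\xi)$ is not divisible. In particular it is nonzero, so $\xi$ is tight. By Theorem~\ref{thm:floer}, $(Y,\xi)$ is not uniruled.
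\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonfillable}]
First let $(Y_2,\xi_2)$ be the unit cotangent bundle of a closed oriented surface of genus at least $2$. It has a Calabi--Yau cap \cite{LMY}. To see that $c^+(\xi_2)$ is not divisible, we argue as in \cite{OSS}. The disk cotangent bundle is a Stein filling, so the map $HF^+(-Y_2)\to HF^+(-S^3)$ that it induces is nonzero on $c^+(\xi_2)$. Since this filling has $b_2^+=1$, the map vanishes on the image of $HF^\infty$ \cite[Lemma 8.2]{OStri}, and that image contains all divisible elements. Lemma~\ref{lem:sum} now gives a tight, non-fillable $(Y,\xi)$ with $\Kod(Y,\xi)=0$.

Next, take the Legendrian torus knot $T_{2,5}$ with $tb=3$ and stabilize it twice with the same sign, so that $tb=1$ and $rot=\pm2$. Let $(Y_2,\xi_2)$ be the Legendrian surgery on this knot. It is a smooth $0$-surgery, and $c_1(\xi_2)$ evaluates to $\pm2$ on the capped Seifert surface. The class $c^+(\xi_2)$ is nonzero because $\xi_2$ is Stein fillable. It is not divisible, because $HF^+$ in a non-torsion spin$^c$ structure is annihilated by a power of $U$. By Lemma~\ref{lem:sum}, $(Y,\xi)$ is tight, non-fillable and not uniruled. Since $c_1(\xi)$ is not torsion, there is no Calabi--Yau cap. Hence $\Kod(Y,\xi)=1$.
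\end{proof}

\section{A large Calabi--Yau cap}\label{sec:cy}

In this section we prove Theorem~\ref{thm:brieskorn}. The argument is independent of Sections~\ref{sec:donaldson}--\ref{sec:nonfillable}.

Let $p(z)$ be a polynomial of degree $17$ with simple roots, and let $S\to\C P^1$ be the elliptic surface with Weierstrass equation $y^2=x^3+p(z)$. It has $18$ cusp fibers, one of them over $z=\infty$, so it is the surface $E(3)$. The holomorphic form $\Omega=dz\wedge dx/y$ has no zeros over $\C$. On this part of $S$, the form $\re\Omega$ is symplectic, induces the complex orientation, and has $c_1=0$. Complex curves are Lagrangian for $\re\Omega$.

We describe $\Omega$ near the fiber at infinity. Put $z=\zeta^{-6}$ and let $q(\zeta)$ be a sixth root of $p(\zeta^{-6})$, so that $q$ is $\zeta^{-17}$ times a nonvanishing function of $\zeta^6$. The substitution $x=q^2x_0$, $y=q^3y_0$ identifies each fiber with the elliptic curve $E=\{y_0^2=x_0^3+1\}$. Let $w$ be the flat coordinate on $E$ with $dw=dx_0/y_0$ and $w=0$ at the origin. Over a punctured neighborhood of $\infty$, the surface is $(\Delta^*\times E)/\Z_6$, where a sixth root of unity $\mu$ acts by $(\zeta,w)\mapsto(\mu\zeta,\mu w)$. We have $\Omega=q^{-1}dz\wedge dw$, and $q^{-1}dz$ is $\zeta^{10}d\zeta$ times a nonvanishing function of $\zeta^6$. After an equivariant change of the coordinate $\zeta$,
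\[
\Omega=d(\zeta^{11}dw).
\]
The form $\re(\zeta^{11}dw)$ is $\Z_6$-invariant. Its Liouville field is radial in $\zeta$ and points away from $\zeta=0$. Hence, for small $\delta$, the complement $P_0$ of the part of $S$ over $\{|\zeta|<\delta\}$ is a Calabi--Yau cap of the torus bundle
\[
M=(S^1\times E)/\Z_6,\qquad \xi_M=\ker\re(e^{11i\vartheta}dw),\qquad\vartheta=\arg\zeta .
\]
The zero section meets $P_0$ in a Lagrangian disk. This disk is tangent to the Liouville field near its boundary, which is the Legendrian knot $\Lambda=\{w=0\}\subset M$. A neighborhood of the union of $M$ and the disk is therefore a collar with a Weinstein 2-handle attached along $\Lambda$. Removing it, we obtain a Calabi--Yau cap $P$ of the Legendrian surgery $(Y,\xi)$ on $\Lambda$.

Smoothly, $P$ is the complement in $E(3)$ of the nucleus, which is a regular neighborhood of a cusp fiber and a section. The nucleus has $b_2^+=1$ and boundary $-\Sigma(2,3,17)$, while $b_2^+(E(3))=5$; see \cite{GS}. Thus
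\begin{equation}\label{eq:cap}
Y=-\Sigma(2,3,17),\qquad c_1(P)=0,\qquad b_2^+(P)=4 .
\end{equation}

The next lemma is due to Ghiggini \cite{Gh05,Gh06}. We include a proof that fits our description of $\xi$. We write $\bar\xi$ for $\xi$ with the opposite coorientation.

\begin{lemma}\label{lem:ghiggini}
The contact structure $\xi$ is strongly fillable, and it is isotopic to $\bar\xi$.
\end{lemma}

\begin{proof}
A contact structure on a torus bundle that is linear on the fibers and rotates monotonically, as $\xi_M$ does, is weakly fillable \cite{DG}. Legendrian surgery preserves weak fillability \cite{EH}, and a weak filling of a homology sphere can be deformed to a strong filling \cite{OO}.

The involution $\iota(\vartheta,w)=(\vartheta,-w)$ of $M$ preserves $\Lambda$ and $\xi_M$, and reverses the coorientation. Perform the surgery in a small $\iota$-invariant standard neighborhood of $\Lambda$. The tight contact structure on the surgery solid torus is unique, so $\iota$ extends to a diffeomorphism $f$ of $Y$ with $f_*\xi=\bar\xi$.

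Since $-1\in\Z_6$, we can also write $\iota(\vartheta,w)=(\vartheta+\pi,w)$. So $\iota$ belongs to the circle action on $M$ that rotates $\vartheta$. The knot $\Lambda$ is an orbit of this action, and the action on the complement of an invariant tubular neighborhood of $\Lambda$ extends to $Y$. Thus $f$ agrees, outside a solid torus, with an element of a circle action on $Y$. A diffeomorphism of a solid torus fixing the boundary is isotopic to the identity relative to the boundary. It follows that $f$ is isotopic to the identity.
\end{proof}

\begin{lemma}\label{lem:fillings}
Every filling $W$ of $(Y,\xi)$ has $b_2^+(W)\geq1$, and its canonical class $K_W$ is not torsion.
\end{lemma}

\begin{proof}
The manifold $-Y=\Sigma(2,3,17)$ bounds a negative definite star-shaped plumbing, with central weight $-2$ and arms $(-2)$, $(-2,-2)$ and $(-2,-2,-2,-2,-3,-2)$. Its lattice contains $-E_8$. If $b_2^+(W)=0$, then gluing $W$ to this plumbing gives a closed negative definite 4-manifold whose intersection form contains $-E_8$. This contradicts Donaldson's theorem \cite{Do87}.

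Suppose that $K_W$ is torsion. Since $Y$ is a homology sphere, \eqref{eq:cap} shows that the closed symplectic manifold $W\cup P$ has torsion canonical class and $b_2^+\geq4$. This contradicts Theorem~\ref{thm:BauerLi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brieskorn}]
Suppose that $(Y,\xi)$ is a separating contact type hypersurface in a closed symplectic 4-manifold $X$. It splits $X$ into a filling $(W,\omega_W)$ and a cap $(Q,\omega_Q,\alpha)$. Blowing down inside $W$ does not change $\kappa^s(X)$, so we assume that $W$ is minimal. By Remark~\ref{rmk:rational}, we also assume that $a=[(\omega_Q,\alpha)]$ is rational. Since $Y$ is a homology sphere, there is an orthogonal splitting
\[
H^2(X;\Q)=H^2(Q;\Q)\oplus H^2(W;\Q),\qquad K_X=K_Q+K_W,
\]
and $a$ lies in the first summand. By Stokes' theorem $a^2>0$. Together with Lemma~\ref{lem:fillings}, this gives $b_2^+(X)\geq2$. In particular $\kappa^s(X)\neq-\infty$.

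Assume that $\kappa^s(X)=0$. Then $K_X=e_1+\dots+e_l$ in rational cohomology, where the $e_i$ are symplectic exceptional classes and $l\geq0$. By Taubes' constraints \cite{Ta95}, every Seiberg--Witten basic class of the minimal model is torsion. By the blowup formula \cite{FS}, every basic class of $X$ is rationally of the form $\pm e_1\pm\dots\pm e_l$.

The form $-\omega_W$ induces the same orientation as $\omega_W$, has canonical class $-K_W$, and makes $W$ a filling of $(Y,\bar\xi)$. By Lemma~\ref{lem:ghiggini}, we can glue this filling to $Q$ by a diffeomorphism isotopic to the identity. We obtain a second symplectic form on the oriented manifold $X$, with canonical class $K_Q-K_W$. This class is basic \cite{Ta94}. Subtracting it from $K_X$, we find that
\[
K_W=\sum_{i\in I}e_i\qquad\text{for some } I\subset\{1,\dots,l\}.
\]
Now $a\cdot K_W=0$, whereas $a\cdot e_i>0$ for all $i$ by Proposition~\ref{prop:LMY}(2). So $I$ is empty and $K_W$ is torsion, which contradicts Lemma~\ref{lem:fillings}. We conclude that $\kappa^s(X)\geq1$.

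Finally, $(Y,\xi)$ is strongly fillable by Lemma~\ref{lem:ghiggini}. If it had a uniruled cap, Proposition~\ref{prop:LMY}(1) would give a manifold $X$ as above with $\kappa^s(X)=-\infty$, which we have excluded. Since it has the Calabi--Yau cap $P$, we get $\Kod(Y,\xi)=0$.
\end{proof}

\end{document}
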